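\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\lp}{lp}
\DeclareMathOperator{\rdim}{rdim}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\delb}{\overline{\partial}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
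\newcommand{\sI}{\mathscr{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ovQ}{\overline{Q}{}^{\prime}}

\title[A Riemann--Roch theorem for the Bergman kernel]{A Riemann--Roch theorem for the Bergman kernel via renormalized characteristic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The dimension of a weighted Bergman space on a strictly pseudoconvex domain is infinite, but it can be renormalized by taking the finite part of the integral of the Bergman kernel. We prove a Hirzebruch--Riemann--Roch theorem for this renormalized dimension, valid for every such domain and every holomorphic vector bundle. For a Fefferman defining function, the theorem expresses it by a Burns--Epstein characteristic number, total $Q_{\Phi}$-prime curvatures, and the integral of a local CR invariant. The last term is absent in complex dimensions two and three, and we show that it cannot be omitted in general. In $\C^{2}$ we deduce a sharp inequality between the Bergman kernel and the Cheng--Yau volume form, with equality exactly for domains covered by the ball.
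\end{abstract}

\maketitle

\section{Introduction}

Fefferman~\cite{Fef79} proposed to study a strictly pseudoconvex domain through its Bergman kernel, as one studies a Riemannian manifold through its heat kernel. The local half of this analogy, which describes the singularity by CR invariants, is well developed. The global half should be an index theorem, identifying an integral of the kernel with a characteristic number. We begin with what is known on each side of this expected equality. For the moment, let $\Omega \subset \C^{n+1}$ be a bounded strictly pseudoconvex domain with smooth boundary $M$ and defining function $\rho$, negative on $\Omega$.

On the analytic side, the Bergman kernel $K$ satisfies
\begin{equation}\label{eq:volume}
\int_{\rho<-\varepsilon} K(z,z)\,dV=\sum_{m=1}^{n+1}a_{m}\varepsilon^{-m}+a\log\varepsilon+b+o(1).
\end{equation}
Hirachi~\cite{Hir06} proved that $a$ is a biholomorphic invariant. He also computed the divergent terms for disk bundles from the Hilbert polynomial, and pointed out that this suggests a link with index theorems. Boutet de Monvel~\cite{BdM06} then showed that $a$ always vanishes. This leaves the constant $b$, which involves the kernel on the whole domain and not just its singularity. To our knowledge it has not been determined.

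On the geometric side, let $\rho$ be a Fefferman defining function~\cite{Fef76} and put $\omega_{+}=-dd^{c}\log(-\rho)$. Burns and Epstein~\cite{BE90} renormalized the curvature of $\omega_{+}$ to a form $\Theta$ that is smooth up to $M$. For an invariant polynomial $\Phi$ of degree $n+1$, they obtained the characteristic number $\int_{\Omega}\Phi(\Theta)$. For $\Phi$ of degree $m\leq n$, Marugame~\cite{Mar21} found the global CR invariant
\[
\sI_{\Phi}=\lp\int_{\rho<-\varepsilon}d\log(-\rho)\wedge d^{c}\log(-\rho)\wedge\omega_{+}^{n-m}\wedge\Phi(\Theta),
\]
where $\lp$ is the coefficient of $\log\varepsilon$. The total $Q$-prime curvature of Case--Yang~\cite{CY13} and Hirachi~\cite{Hir14} is $\ovQ=(-1)^{n}2(n!)^{2}\sI_{1}$. Takeuchi~\cite{Tak22} constructed a $Q_{\Phi}$-prime curvature for every $\Phi$ and proved that its integral satisfies
\begin{equation}\label{eq:Takeuchi}
\sI_{\Phi}=(-1)^{n}\tfrac{1}{2}(n+1)^{2}\,\ovQ_{\Phi}.
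\end{equation}

We prove the index theorem that joins the two sides. Let now $\Omega$ be any relatively compact, smoothly bounded, strictly pseudoconvex domain in a complex manifold $X$ of dimension $N=n+1\geq2$, and let $\rho$ be any defining function. Let $(E,h)$ be a Hermitian holomorphic vector bundle on $X$. For $\alpha>-1$, denote by $\cA^{2}_{\alpha}(E)$ the space of holomorphic $E$-valued $N$-forms on $\Omega$ that are square integrable with the weight $(-\rho)^{\alpha}$. Its \emph{renormalized dimension} $\rdim\cA^{2}_{\alpha}(E)$ is the finite part, written $\fp$, of the integral of its Bergman kernel (Definition~\ref{def:rdim}). We omit $E$ when it is the trivial line bundle. Thus $\rdim\cA^{2}_{0}$ is the constant $b$ in \eqref{eq:volume}.

\begin{theorem}\label{thm:RR}
There are universal scalar curvature invariants $F_{j}$ of weight $j-1$, depending only on $N$ and the rank of $E$, with the following property. Let $g$ be a Hermitian metric on $\Omega$ that agrees with $\omega_{+}$ near $M$. Then, for all $\alpha>-1$,
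\begin{multline}\label{eq:RR}
\rdim\cA^{2}_{\alpha}(E)+\sum_{q\geq1}(-1)^{q}\dim H^{q}(\Omega,K_{X}\otimes E)\\
=\fp\int_{\Omega}\Td(T^{*},g)\ch(E,h)\,e^{\alpha\omega_{+}/2\pi}
+\sum_{j=2}^{N}\alpha^{N-j}\lp\int_{\Omega}F_{j}(\omega_{+},h)\,\omega_{+}^{N}.
\end{multline}
In particular, $\rdim\cA^{2}_{\alpha}(E)$ is a polynomial in $\alpha$ of degree at most $N$.
\end{theorem}

Here $\Td(T^{*})=\Td(T^{1,0}X)\ch(K_{X})$. The last sum is a local boundary term: it is the integral over $M$ of an expression in finitely many derivatives of $\rho$ and $h$.

For a Fefferman defining function, every term becomes an invariant. Put $\td(y)=y/(1-e^{-y})$. Define invariant polynomials $\Phi^{\alpha}_{m}$ of degree $m$ in $A\in\mathfrak{gl}(n+1,\C)$ by
\[
\Bigl[e^{\alpha x}\td(x)\det\td\Bigl(x-\frac{\ii}{2\pi}A\Bigr)\Bigr]_{\deg=n+1}
=\sum_{m=0}^{n+1}x^{n+1-m}\,\Phi^{\alpha}_{m}(A).
\]
The top one does not depend on $\alpha$ and is written $\Phi_{n+1}$.

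\begin{theorem}\label{thm:CR}
Suppose that $\Omega$ is Stein and that $\theta$ is a pseudo-Einstein contact form on $M$. Let $\rho$ be an associated Fefferman defining function, extended so that $\omega_{+}$ is K\"ahler on $\Omega$. Then
\begin{multline}\label{eq:CR}
\rdim\cA^{2}_{\alpha}=\int_{\Omega}\Phi_{n+1}(\Theta)
+(-1)^{n+1}\frac{(n+1)^{2}}{2}\sum_{m=0}^{n}\frac{\ovQ_{\Phi^{\alpha}_{m}}}{(2\pi)^{n+1-m}}\\
+\sum_{j=4}^{n+1}\alpha^{n+1-j}\int_{M}\cC_{j}\,\theta\wedge(d\theta)^{n},
\end{multline}
where the $\cC_{j}$ are universal local CR invariants of weight $-(n+1)$. This polynomial is independent of $\theta$, and so is a biholomorphic invariant of $\Omega$.
\end{theorem}

The total $Q_{\Phi}$-prime curvatures therefore play the part of Chern numbers in a Hilbert polynomial of the domain. Its leading coefficient is a universal multiple of the total $Q$-prime curvature. The last sum in \eqref{eq:CR} is empty for $n\leq2$.

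\begin{corollary}\label{cor:low}
For $\Omega\subset\C^{n+1}$ and a Fefferman defining function,
\begin{align*}
\rdim\cA^{2}_{\alpha}&=\frac{\chi(\Omega)}{12}+\frac{6\alpha^{2}+18\alpha+11}{96\pi^{2}}\,\ovQ&&(n=1),\\
\rdim\cA^{2}_{\alpha}&=-\binom{\alpha+3}{3}\frac{\ovQ}{64\pi^{3}}-\frac{\alpha+2}{24\pi}\,\sI_{c_{2}}&&(n=2).
\end{align*}
\end{corollary}

\begin{corollary}\label{cor:ineq}
Let $\Omega\subset\C^{2}$, and let $U>0$ be the Cheng--Yau solution of $\det(\partial_{i}\partial_{\bar j}(-\log U))=U^{-3}$ with $U|_{M}=0$. Then
\[
\int_{\Omega}\Bigl(K(z,z)-\frac{2}{\pi^{2}U^{3}}\Bigr)dV=\frac{1}{12}\Bigl(\chi(\Omega)-\frac{\ovQ}{8\pi^{2}}\Bigr)\geq0.
\]
Equality holds if and only if the universal cover of $\Omega$ is the ball.
\end{corollary}

Our proof determines $\cC_{j}$ by a finite algorithm but gives no closed formula. An example with $n=4$ shows that these terms cannot be dropped, even for the unweighted kernel. We do not decide whether they are needed for $n=3$.

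The proof has three steps. First, the Toeplitz calculus, applied to weighted Bergman spaces as by Engli\v{s}~\cite{Eng08,Eng10}, shows that the renormalized dimension is determined by its behavior for large $\alpha$. Second, we write each Tian--Yau--Zelditch coefficient as a Todd form plus $dd^{c}$ of a natural form. Alexakis and Hirachi~\cite{AH17} proved, without an auxiliary bundle, that the difference is a divergence; the stronger form is what makes the boundary term a local CR invariant. We use the known fact that these coefficients are gradients of functionals, which is studied in~\cite{Eum25}. Third, a Hartogs domain, as in~\cite{Cat99,Eng00}, lets us exchange the large weight limit with the finite part.

Section~\ref{sec:prelim} collects the analytic tools. Sections~\ref{sec:rdim}, \ref{sec:TYZ} and~\ref{sec:RR} carry out the three steps and prove Theorem~\ref{thm:RR}. Theorem~\ref{thm:CR} is proved in Section~\ref{sec:pE} and the corollaries in Section~\ref{sec:low}. Section~\ref{sec:example} contains the example.

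\medskip
\noindent\emph{Notation.}
We write $N=n+1$, $r=-\rho$, $u=-\log r$ and $dd^{c}=\ii\,\partial\delb$. Thus $\omega_{+}=dd^{c}u$ is exact on $\Omega$ and positive near $M$. Only the top degree part of a mixed form is integrated.

\section{Analysis on strictly pseudoconvex domains}\label{sec:prelim}

\subsection{Finite parts}
Let $\beta$ be a top degree form on $\Omega$. Suppose that $\int_{\Omega}r^{s}\beta$ converges for large $\Re s$, extends meromorphically to $\Re s>0$, and equals $-a/s+b+o(1)$ as $s\to+0$. We then set $\lp\int\beta=a$ and $\fp\int\beta=b$. These numbers depend on $r$ only near $M$.

A form has \emph{finite order} if its product with some power of $r$ is smooth on $\overline{\Omega}$. Suppose that $\beta$ is the sum of a form of finite order and an integrable form. Taylor expansion in $r$ shows that $a$ and $b$ exist. It also shows that they are the coefficient of $\log\varepsilon$ and the constant term of $\int_{r>\varepsilon}\beta$.

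\begin{lemma}\label{lem:Stokes}
For a $(2N-1)$-form $\eta$ and an $(n,n)$-form $\gamma$ of finite order,
\[
\lp\int d\eta=0,\qquad \fp\int d\eta=-\lp\int du\wedge\eta,\qquad \fp\int dd^{c}\gamma=\lp\int\omega_{+}\wedge\gamma.
\]
\end{lemma}

\begin{proof}
Integrate by parts for large $\Re s$, using $dr^{s}=-sr^{s}du$ and $dd^{c}r^{s}=r^{s}(-s\omega_{+}+s^{2}du\wedge d^{c}u)$. All integrals that occur have at most a simple pole at $s=0$.
\end{proof}

\subsection{Bergman forms}
For an $E$-valued $(N,0)$-form $f$, let $|f|^{2}$ be the non-negative top degree form defined by $h$. Let $V$ be a space of holomorphic forms of this type, complete for the norm $\int_{\Omega}|f|^{2}w$. Its \emph{Bergman form} is $B(V,w)=w\sum|f_{i}|^{2}$, where $(f_{i})$ is an orthonormal basis. We put $B_{\alpha}=B(\cA^{2}_{\alpha}(E),r^{\alpha})$. By~\cite{Fef74,BS76}, and~\cite{Cat99} for vector bundles,
\begin{equation}\label{eq:Fefferman}
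B_{0}=\varphi\,r^{-N-1}+\psi\log r
\end{equation}
with forms $\varphi$ and $\psi$ smooth on $\overline{\Omega}$.

\begin{lemma}\label{lem:stable}
Suppose that weights $w_{0}$ and $w_{1}$ define equivalent complete norms on $V$, and that $(w_{1}/w_{0}-1)B(V,w_{0})$ is integrable. Then $B(V,w_{1})-B(V,w_{0})$ is integrable, with integral zero.
\end{lemma}

\begin{proof}
The difference of the two inner products is of trace class. Hence there is a $w_{0}$-orthonormal basis $(f_{i})$ that is $w_{1}$-orthogonal, with $\int|f_{i}|^{2}w_{1}=1+c_{i}$ and $\sum|c_{i}|<\infty$. The difference of the Bergman forms is $\sum|f_{i}|^{2}((1+c_{i})^{-1}w_{1}-w_{0})$. The $i$-th term has integral zero, and its $L^{1}$-norm is at most $|c_{i}|+\int|f_{i}|^{2}|w_{1}-w_{0}|$. These bounds are summable.
\end{proof}

\subsection{Toeplitz operators}
Let $\cH\subset L^{2}(M,K_{X}\otimes E)$ be the Hardy space and $\Pi$ the Szeg\H{o} projector. Let $\Sigma\subset T^{*}M$ be the half-line bundle on which $\Pi$ is microsupported. A \emph{Toeplitz operator} of order $m$ is $\Pi P|_{\cH}$, where $P$ is a classical pseudodifferential operator of order $m$. We use the following facts~\cite{BS76,BdM79,BG81,Gui93}.

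\begin{itemize}
\item[(T1)] One can choose $P$ to commute with $\Pi$, so Toeplitz operators form a filtered algebra. If the principal symbol of $P$ vanishes on $\Sigma$, the order drops by one.
\item[(T2)] Let $P$ have order $0$. If the homogeneous terms of degree $>-J$ of its symbol vanish to order $2J$ along $\Sigma$, then $\Pi P\Pi$ gains $J$ derivatives, uniformly in bounded families. (In the oscillatory integral for $P\Pi$, each order of vanishing gains half a derivative.)
\item[(T3)] Let $D$ be a positive self-adjoint elliptic operator of order one commuting with $\Pi$. Then $D^{-s}|_{\cH}$ is of trace class for $\Re s>N$. For a Toeplitz operator $T$, the function $\Tr(TD^{-s})$ extends meromorphically to $\C$ with simple poles.
\end{itemize}

Such a $D$ exists with any prescribed positive scalar symbol on $\Sigma$. Indeed, take the self-adjoint part of the operator given by (T1). Add $(1-\Pi)C(1-\Pi)$, where $C$ has a large non-negative symbol vanishing near $\Sigma$, and then add a constant.

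\section{Renormalized dimension}\label{sec:rdim}

\begin{proposition}\label{prop:poly}
There are a constant $\ell$ and a polynomial $p$ such that, for all $\alpha>-1$,
\[
\lp\int B_{\alpha}=-\ell,\qquad \fp\int B_{\alpha}=p(\alpha)+\ell\,\frac{\Gamma'(\alpha+1)}{\Gamma(\alpha+1)}.
\]
\end{proposition}

\begin{definition}\label{def:rdim}
The \emph{renormalized dimension} is $\rdim\cA^{2}_{\alpha}(E)=\fp\int B_{\alpha}$.
\end{definition}

By Lemma~\ref{lem:stable}, it does not change if $\rho$ is modified away from $M$.

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
Choose a smooth Hermitian metric on $\overline{\Omega}$ with $|dr|=1$ near $M$. Let $\mathbf{P}$ be the Poisson operator of the Dirichlet problem for $\delb^{*}\delb$ on $K_{X}\otimes E$. On $\cH$, it is the holomorphic extension. For $\Re s>-1$, put
\[
\Lambda_{s}=\mathbf{P}^{*}r^{s}\mathbf{P},\qquad T_{s}=\Pi\Lambda_{s}|_{\cH}.
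\]
Each homogeneous term of the symbol of $\mathbf{P}$ is $e^{-r|\xi|}$ times a polynomial in $r$, and
\[
\int_{0}^{\infty}r^{s+i}e^{-2r|\xi|}dr=\Gamma(s+1)\,(s+1)\dotsm(s+i)\,(2|\xi|)^{-s-i-1}.
\]
Hence $\Lambda_{s}/\Gamma(s+1)$ is a holomorphic family of classical operators with principal symbol $(2|\xi|)^{-s-1}$. Each homogeneous term of its symbol is $(2|\xi|)^{-s-1}$ times a polynomial in $s$; compare~\cite{Eng10}. The operator $T_{\alpha}$ is positive and elliptic, and $\mathbf{P}T_{\alpha}^{-1/2}$ is unitary from $\cH$ onto $\cA^{2}_{\alpha}(E)$; compare~\cite{Eng08}. Therefore $\int r^{s}B_{\alpha}=\Tr(T_{\alpha}^{-1}T_{\alpha+s})$ for large $\Re s$.

Take $D$ as in (T3) with symbol $2|\xi|$ on $\Sigma$, and set
\[
P(s)=\Gamma(s+1)^{-1}\Lambda_{s}D^{s+1},\qquad S(s)=\Pi P(s)|_{\cH}.
\]
Then $1-S(s)$ has order $-1$. Since $S(\alpha)$ is injective, it is invertible. As $T_{s}=\Gamma(s+1)S(s)D^{-s-1}$, we obtain
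\begin{equation}\label{eq:trace}
\int_{\Omega}r^{s}B_{\alpha}=\frac{\Gamma(\alpha+s+1)}{\Gamma(\alpha+1)}\Tr\bigl(S(\alpha)^{-1}S(\alpha+s)D^{-s}\bigr).
\end{equation}

We claim that $S(s)$ is a polynomial modulo trace class. On $\Sigma$, every derivative of every term of the resolvent symbol of $D$ is a polynomial in $(2|\xi|-\lambda)^{-1}$. The corresponding quantity for $D^{s+1}$ is therefore $(2|\xi|)^{s+1}$ times a polynomial in $s$. So $P(s)$ is a holomorphic family of order zero, and every derivative of every term of its symbol is, on $\Sigma$, a polynomial in $s$. For large $d$, the derivative $P^{(d)}(s)$ thus satisfies (T2) with $J=N+1$. By Taylor's formula, $S(s)$ is the sum of a polynomial $S_{0}(s)$ with Toeplitz coefficients and a holomorphic family of trace class operators.

Since $(1-S(\alpha))^{N+1}$ is also of trace class, the Neumann series gives
\[
S(\alpha)^{-1}S(\alpha+s)=1+sG(\alpha,s)+sR_{\alpha}(s).
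\]
Here $R_{\alpha}(s)$ is holomorphic with trace class values for $\Re s>-1-\alpha$, and
\[
G(\alpha,s)=\sum_{i=0}^{N}(1-S_{0}(\alpha))^{i}\,\frac{S_{0}(\alpha+s)-S_{0}(\alpha)}{s}
\]
is a polynomial in $(\alpha,s)$ with Toeplitz coefficients. Write $\Tr(D^{-s}|_{\cH})=\ell/s+c+O(s)$. By (T3), the trace in \eqref{eq:trace} is meromorphic on $\Re s>0$ and equals $\ell/s+p(\alpha)+o(1)$ as $s\to+0$, where
\[
p(\alpha)=c+\operatorname{Res}_{s=0}\Tr(G(\alpha,0)D^{-s}).
\]
Expanding the quotient of gamma functions finishes the proof.
\end{proof}

\section{Tian--Yau--Zelditch coefficients}\label{sec:TYZ}

In this section, $\omega$ is an arbitrary K\"ahler form in dimension $N$, and $(E,h)$ has fixed rank. A \emph{natural} tensor is a universal linear combination of contractions of products of the metrics and covariant derivatives of the two curvature tensors. The \emph{degree} of a term is its number of curvature factors. Its \emph{weight} is the degree plus half the number of derivatives.

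We recall how Bochner normal coordinates and frames describe these tensors; compare~\cite[Section 2]{AH17}. Put $\omega=dd^{c}(|z|^{2}+t\phi)$ and $h=e^{-tH}$. If all terms of $P$ have degree at least $\sigma$, then $P=t^{\sigma}P_{\sigma}(\phi,H)+O(t^{\sigma+1})$. Here $P_{\sigma}$ is a unitarily equivariant polynomial in
\begin{equation}\label{eq:jets}
\partial^{A}\delb^{B}\phi\quad(|A|,|B|\geq2),\qquad \partial^{A}\delb^{B}H\quad(|A|,|B|\geq1).
\end{equation}
Every such polynomial of degree $\sigma$ occurs. If $P_{\sigma}=0$, then $P$ can be written with terms of degree $>\sigma$.

Let $L$ be a Hermitian line bundle with $2\pi c_{1}(L)=\omega$ on a compact manifold. The $\operatorname{End}E$-valued Bergman form of $K\otimes E\otimes L^{k}$ has an expansion
\begin{equation}\label{eq:TYZ}
\mathbf{B}_{k}\sim\sum_{j\geq0}k^{N-j}\,\mathbf{b}_{j}(\omega,h),
\end{equation}
uniformly in compact families of metrics. The $\mathbf{b}_{j}$ are natural top degree forms of weight $j$; see~\cite{Cat99,Zel98} and~\cite[Theorem 4.1.1]{MM07}. The same expansion holds pointwise on a complete K\"ahler manifold if the curvature of $E$ is bounded~\cite[Theorem 6.1.1]{MM07}. Put $b_{j}=\tr\mathbf{b}_{j}$.

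\begin{proposition}\label{prop:ddc}
For $0\leq j\leq N$, there is a natural $(n,n)$-form $\gamma_{j}$ of weight $j-1$, with $\gamma_{0}=\gamma_{1}=0$, such that
\[
b_{j}=[\Td(T^{*})\ch(E)]_{j}\wedge\frac{(\omega/2\pi)^{N-j}}{(N-j)!}+dd^{c}\gamma_{j}.
\]
\end{proposition}

\begin{definition}\label{def:F}
We fix such forms and define $F_{j}$ by $F_{j}\,\omega^{N}=\omega\wedge\gamma_{j}$.
\end{definition}

The proof rests on an algebraic lemma.

\begin{lemma}\label{lem:ideals}
Let $\sigma\geq1$, and consider polynomials on $\{(\xi_{0},\dots,\xi_{\sigma})\in(\C^{N})^{\sigma+1}\mid\sum\xi_{i}=0\}$. Let $\fm_{i}$ be the ideal generated by the components of $\xi_{i}$. For positive integers $e_{i}$, the ideals $\bigcap\fm_{i}^{e_{i}}$ and $\prod\fm_{i}^{e_{i}}$ agree in all degrees $\geq\sum e_{i}$.
\end{lemma}

\begin{proof}
Near a non-zero point, some $\fm_{l}$ is the unit ideal. The vectors $\xi_{i}$ with $i\neq l$ are independent variables, so the two ideals agree near that point. Thus the intersection lies in the saturation of the product. By Conca and Herzog~\cite[Theorem 3.1]{CH03}, a product of $d$ ideals generated by linear forms has regularity $d$. It therefore agrees with its saturation in degrees $\geq d$.
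\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ddc}]
We work near the flat metric on a polarized abelian variety, with $E$ trivial and with $\phi$ and $H$ supported in a coordinate ball. Write a variation of $(\omega,h)$ as $\dot\omega=dd^{c}\psi$, $h^{-1}\dot h=-\Psi$.

\emph{Step 1.} Let $j\geq2$. Consider pairs $(P,P')$ of natural top degree forms of weights $j$ and $j-1$, the first scalar and the second $\operatorname{End}E$-valued. Call the pair \emph{variational} if
\[
(\psi,\Psi)\longmapsto\int\bigl(\psi P+\tr(\Psi P')\bigr)
\]
is an exact one-form on our space of metrics. The logarithm of the Gram determinant of a fixed basis of $H^{0}(K\otimes E\otimes L^{k})$ has differential $-\int\tr((k\psi+\Psi)\mathbf{B}_{k})$. Integrating \eqref{eq:TYZ} around loops shows that $(b_{j},\mathbf{b}_{j-1})$ is variational.

If $Q$ is a natural scalar of weight $j-1$, the differential of $\int Q\,\omega^{N}$ is also a variational pair. The variation of $Q\,\omega^{N}$ in $\omega$ is a natural linear differential operator applied to $dd^{c}\psi$. So the first member of this pair is $dd^{c}$ of a natural $(n,n)$-form.

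\emph{Step 2.} Let $(P,P')$ be variational, with lowest degree $\sigma\geq1$. By scaling, the one-form defined by $(P_{\sigma},P'_{\sigma})$ is exact. It is the differential of a homogeneous functional of degree $\sigma+1$ in $(\phi,H)$. Polarize this functional, and fix for each slot $i=0,\dots,\sigma$ whether it takes $\phi$ or $H$. Set $e_{i}=2$ in the first case and $e_{i}=1$ in the second.

Replace $\partial$ and $\delb$ in the $i$-th slot by $\xi_{i}$ and $\eta_{i}$. The multilinear functional corresponds to a unique polynomial $p(\xi,\eta)$ on $\sum\xi_{i}=\sum\eta_{i}=0$, with values in multilinear forms in the matrix arguments. Any slot can be regarded as the one that carries the variation. Hence \eqref{eq:jets} gives
\[
p\in I\otimes I,\qquad I=\bigcap_{i=0}^{\sigma}\fm_{i}^{e_{i}},
\]
where the two factors refer to $\xi$ and $\eta$. Counting weights, $p$ has degree
\[
d=\sum_{i=0}^{\sigma}e_{i}+j-\sigma-2
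\]
in $\xi$, and the same degree in $\eta$.

Suppose that $\sigma\leq j-2$. By Lemma~\ref{lem:ideals}, $p$ lifts to a polynomial in unconstrained variables, each monomial of which has degree at least $e_{i}$ in $\xi_{i}$ and in $\eta_{i}$. Average the lift over the unitary groups and over permutations of slots of the same type. It then comes from an invariant polynomial in the variables \eqref{eq:jets}. Doing this for each choice of types, we find a natural scalar $Q$ such that $\int Q\,\omega^{N}$ has our functional as its leading term. Subtracting its differential raises $\sigma$. Starting from $(b_{j},\mathbf{b}_{j-1})$, we reach $\sigma\geq j-1$ after finitely many steps.

Suppose that $\sigma=j-1$. The parts of $P_{\sigma}$ are the polynomials $p$ with $e_{0}=2$, and for them $d=1+\sum_{i\geq1}e_{i}$. Lemma~\ref{lem:ideals}, with exponents $(1,e_{1},\dots,e_{\sigma})$, gives
\[
p=\sum_{a,b}\xi_{0,a}\eta_{0,b}\,q^{ab},\qquad q^{ab}\in\prod_{i\geq1}\fm_{i}^{e_{i}}\otimes\prod_{i\geq1}\fm_{i}^{e_{i}}.
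\]
After averaging, $q^{ab}$ is the leading part of a natural tensor. Since $-\xi_{0}$ and $-\eta_{0}$ represent total derivatives, $P_{\sigma}$ is the leading part of $dd^{c}\gamma$ for a natural form $\gamma$.

We have thus found $\gamma_{j}$ such that $b_{j}-dd^{c}\gamma_{j}$ has degree $j$, and so contains no derivative of the curvatures. For $j\leq1$, this holds with $\gamma_{j}=0$.

\emph{Step 3.} Let $P$ be the difference of the two sides in the proposition. By Riemann--Roch and Serre vanishing, $P$ integrates to zero on every polarized manifold. This settles $j=0$. For $j\geq1$, we show that $P$ is a Chern form; without $E$, this is part of the main result of~\cite{AH17}.

Polarize $P$ to polynomials $p(\xi_{1},\dots,\xi_{j},\eta_{1},\dots,\eta_{j})$. Each is homogeneous of degree $e_{i}$ in $\xi_{i}$ and in $\eta_{i}$, and vanishes when $\sum\xi_{i}=\sum\eta_{i}=0$. By homogeneity and continuity, it vanishes whenever both families of vectors are linearly dependent. By invariant theory, $p$ is a polynomial in the entries of the $j\times j$ matrix $(\xi_{i}\cdot\eta_{l})$, which are independent because $j\leq N$. This polynomial vanishes on singular matrices, so it is divisible by $\det(\xi_{i}\cdot\eta_{l})$. The quotient is an invariant multilinear form in the matrices $\xi_{i}\otimes\eta_{i}$ of the $\phi$-slots and the matrices of the $H$-slots.

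The linearized curvature forms are these matrices multiplied by the two-forms $\xi_{i}\wedge\eta_{i}$. Moreover $\prod(\xi_{i}\wedge\eta_{i})\wedge\omega^{N-j}$ is a non-zero constant times $\det(\xi_{i}\cdot\eta_{l})\,\omega^{N}$. Therefore $P=\Xi\wedge\omega^{N-j}$, where $\Xi$ is a polynomial of degree $j$ in the Chern forms of $T$ and $E$. Taking products with abelian varieties, we see that the Chern number $\Xi$ vanishes for all bundles of the given rank on projective $j$-folds. Sums of line bundles on products of projective spaces detect all such Chern numbers, so $\Xi=0$.
\end{proof}

\section{Riemann--Roch theorem}\label{sec:RR}

\subsection{A positive line bundle}\label{ss:positive}
Both sides of \eqref{eq:RR} are unchanged when $\rho$ or $g$ is modified away from $M$, by Lemma~\ref{lem:stable} and the Stokes theorem.

They are also unchanged under the blow-up $\pi$ of a compact submanifold $Z\subset\Omega$. For the left hand side, pull-back preserves Bergman forms, and $R\pi_{*}K=K$. On the right hand side, the terms that contain $\omega_{+}$ depend only on data near $M$, by Lemma~\ref{lem:Stokes}. The remaining term changes by a characteristic number localized at $Z$. By deformation to the normal cone, this number can be computed on the compact manifold $\mathbb{P}(N_{Z}\oplus\mathcal{O})$. There it vanishes by the Hirzebruch--Riemann--Roch theorem and $R\pi_{*}K=K$.

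Consider the Remmert reduction of a slightly larger domain $\Omega_{1}$. It is a map to a Stein space and is an isomorphism outside a compact subset of $\Omega$. Apply Hironaka's Chow lemma~\cite{Hiro75} and principalization. After finitely many blow-ups as above, there is an effective divisor $Y$, with compact support in $\Omega$, such that $L=\mathcal{O}(-Y)$ is ample relative to this map. If $\Omega$ is Stein, we simply take $Y=0$.

Let $v$ be the pull-back of a strictly plurisubharmonic function on the Stein space. There is a metric $h_{L}$ on $L$, trivial on a collar of $M$, with $2\pi c_{1}(L,h_{L})+C\,dd^{c}v>0$ on $\overline{\Omega}$ for large $C$. Replace $u$ by a regularized maximum of $u$ and $Cv+C'$ on a thin collar, and by $Cv+C'$ further inside, where $C'$ is large. This does not change $\rho$ near $M$. Now
\[
\omega=\omega_{+}+2\pi c_{1}(L,h_{L})
\]
is a complete K\"ahler form on $\Omega$, and it is the curvature of the metric $rh_{L}$.

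\subsection{The Hartogs domain}
For $k\geq1$, let $\cB_{k}$ be the Bergman form of the square integrable holomorphic sections of $K_{X}\otimes E\otimes L^{k}$ on $\Omega$, for the metric $(rh_{L})^{k}$. Put
\[
R_{k}=\cB_{k}-\sum_{j=0}^{N}k^{N-j}b_{j}(\omega,h).
\]
Bounds on top degree forms refer to a smooth volume form on $\overline{\Omega}$.

\begin{proposition}\label{prop:Hartogs}
Each $R_{k}$ is bounded on $\Omega$, and
\[
\sum_{k\geq1}k\tau^{k-1}\int_{\Omega}R_{k}=O((1-\tau)^{-1})\qquad(\tau\to1-0).
\]
\end{proposition}

\begin{proof}
Let $t$ be the squared norm on the total space of $L^{-1}$, and put $\widetilde{\Omega}=\{t<r\}$. This is a smoothly bounded strictly pseudoconvex domain. Indeed, off the zero section its Levi form is a positive multiple of $\omega$. On the zero section, it is the sum of the Levi form of $M$ and the fiber metric.

Let $w$ be a fiber coordinate. A holomorphic $E$-valued top form on $\widetilde{\Omega}$ is an orthogonal sum of forms $f_{k}\wedge w^{k-1}dw$, where $k\geq1$ and $f_{k}$ is a section of $K_{X}\otimes E\otimes L^{k}$. The squared norm of this term is $(2\pi/k)\int|f_{k}|^{2}(rh_{L})^{k}$. Hence the Bergman form of $\widetilde{\Omega}$ is $\beta(z,t)\wedge dt\wedge d\arg w/2\pi$, where
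\begin{equation}\label{eq:generating}
r\,\beta(z,\tau r)=\sum_{k\geq1}k\tau^{k-1}\cB_{k}(z).
\end{equation}
By \eqref{eq:Fefferman} on $\widetilde{\Omega}$, we have $\beta=\varphi\,(r-t)^{-N-2}+\psi\log(r-t)$. After averaging over the circle, $\varphi$ and $\psi$ are smooth in $(z,t)$. Expand them at $t=r$. For each $J\geq1$, the series \eqref{eq:generating} then equals
\begin{equation}\label{eq:Taylor}
\sum_{i=-N-2}^{J-1}\varphi_{i}\,r^{i+1}(1-\tau)^{i}+\sum_{i=0}^{J-1}\psi_{i}\,r^{i+1}(1-\tau)^{i}\log(r(1-\tau))+\mathcal{R}_{J}(z,\tau).
\end{equation}
Here $\varphi_{i}$ and $\psi_{i}$ are smooth on $\overline{\Omega}$, and $\mathcal{R}_{J}=O(r^{J})$ uniformly for $0\leq\tau<1$.

Let $G(z,\tau)$ be \eqref{eq:Taylor} with the terms $i\leq-2$ removed. Then
\begin{equation}\label{eq:G}
G(z,\tau)=O((1-\tau)^{-1})\quad\text{uniformly for }z\in\Omega,\ 0\leq\tau<1.
\end{equation}
The removed terms have the form $\sum k\tau^{k-1}q(z,k)$, with $q$ a polynomial in $k$. For fixed $z$, we have $R_{k}(z)=O(1/k)$ by \eqref{eq:TYZ}. For a non-zero polynomial $e$, the sum $\sum k\tau^{k-1}e(k)$ grows at least like $(1-\tau)^{-2}$. So \eqref{eq:G} forces $q=\sum_{j\leq N}k^{N-j}b_{j}$, that is, $G=\sum k\tau^{k-1}R_{k}$.

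It remains to justify termwise integration. Let $\tau_{0}<\tau_{1}<1$. The remainder $\mathcal{R}_{J}$ is holomorphic in $\tau$ on the unit disk. Since the $\cB_{k}$ are non-negative, \eqref{eq:generating} is $O(r^{-N-1})$ for $|\tau|\leq\tau_{1}$, and so is $\mathcal{R}_{J}$. On the segment $[0,\tau_{1}]$, it is $O(r^{J})$. The two-constants theorem gives
\[
\mathcal{R}_{J}=O\bigl(r^{\delta J-(1-\delta)(N+1)}\bigr)\qquad(|\tau|\leq\tau_{0}),
\]
with $\delta>0$ independent of $J$. Taking $J$ large, we see that $G$ is bounded on $\Omega\times\{|\tau|\leq\tau_{0}\}$. By the Cauchy estimates, each $R_{k}$ is bounded and the series can be integrated term by term. The result now follows from \eqref{eq:G}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RR}]
Write $\chi(\alpha)$ and $\mathcal{T}(\alpha)$ for the left and right hand sides of \eqref{eq:RR}.

Let $V_{k}\subset\cA^{2}_{k}(E)$ be the subspace of forms vanishing on $kY$, and regard $h_{L}$ as a weight with poles along $Y$. Then $\cB_{k}=B(V_{k},(rh_{L})^{k})$. The weights $r^{k}$ and $(rh_{L})^{k}$ agree near $M$, and they give equivalent norms on $V_{k}$ by the open mapping theorem. In particular $h_{L}^{k}B(V_{k},r^{k})$ is locally bounded. Lemma~\ref{lem:stable} gives
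\[
\fp\int\cB_{k}=\rdim\cA^{2}_{k}(E)-\operatorname{codim}V_{k}.
\]
For large $k$, the higher cohomology of $K_{X}\otimes E\otimes L^{k}$ vanishes on $\Omega$ and on $\Omega_{1}$. By the long exact sequence, $\cA^{2}_{k}(E)/V_{k}\cong H^{0}(kY,K_{X}\otimes E)$, and $H^{q}(\Omega,K_{X}\otimes E)\cong H^{q}(kY,K_{X}\otimes E)$ for $q\geq1$. Hence, for large $k$,
\[
\fp\int\cB_{k}=\chi(k)-\chi_{Y}(k),
\]
where
\[
\chi_{Y}(k)=\chi(kY,K_{X}\otimes E)=\sum_{i=0}^{k-1}\chi(Y,K_{X}\otimes E\otimes L^{i})
\]
is a polynomial without constant term.

By Proposition~\ref{prop:poly}, for large $k$ the real number $\int R_{k}$ is a polynomial in $k$ plus $\ell\,\Gamma'(k+1)/\Gamma(k+1)$. Unless both parts are zero, it eventually has a fixed sign and stays away from zero. That contradicts Proposition~\ref{prop:Hartogs}. Thus $\ell=0$, in agreement with~\cite{BdM06}, and we have an identity of polynomials
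\[
\chi(k)-\chi_{Y}(k)=\sum_{j=0}^{N}k^{N-j}\fp\int b_{j}(\omega,h).
\]

Now apply Proposition~\ref{prop:ddc} and Lemma~\ref{lem:Stokes}. Since $\omega_{+}$ is exact and $c_{1}(L,h_{L})$ has compact support, we get
\[
\chi(k)-\mathcal{T}(k)=\chi_{Y}(k)+\int_{\Omega}\Td(T^{*})\ch(E)\bigl(e^{kc_{1}(L,h_{L})}-1\bigr).
\]
Call the right hand side $e(k)$. It is a polynomial with $e(0)=0$. The left hand side does not depend on $Y$, and replacing $Y$ by $2Y$ gives $e(k)=e(2k)$. Therefore $e=0$ and $\chi=\mathcal{T}$.
\end{proof}

\section{Pseudo-Einstein case}\label{sec:pE}

Let $E$ be trivial and let $\rho$ be a Fefferman defining function associated with $\theta$. We recall the following from~\cite[Section 3]{Tak22}. The function $\rho$ is locally determined by $\theta$ modulo $O(\rho^{n+3})$, and
\begin{equation}\label{eq:Einstein}
\Ric(\omega_{+})+(n+2)\omega_{+}=dd^{c}O(\rho^{n+2}).
\end{equation}
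Another pseudo-Einstein form $e^{\Upsilon}\theta$ corresponds to $e^{\Upsilon}\rho$, with $\Upsilon$ extended pluriharmonically near $M$. Finally, the $\delb$-Laplacian of $\omega_{+}$ satisfies
\begin{equation}\label{eq:indicial}
\Box_{+}(fr^{m})=m(N-m)fr^{m}+O(r^{m+1})\qquad(f\in C^{\infty}(\overline{\Omega})).
\end{equation}

The product of Laplacians in the next proof follows a device used for Poincar\'e--Einstein manifolds in~\cite{CKLTY}.

\begin{proposition}\label{prop:local}
For every natural K\"ahler scalar $F$, there is a local CR invariant $\cC$ of weight $-(n+1)$ such that
\[
\lp\int F(\omega_{+})\,\omega_{+}^{N}=\int_{M}\cC\,\theta\wedge(d\theta)^{n}.
\]
This number is zero if $F$ has weight at most $\min(2,n)$.
\end{proposition}

\begin{proof}
The metric $\omega_{+}$ has bounded geometry near $M$ and is asymptotic to that of the ball~\cite{ChY80}. All covariant derivatives of a smooth function that is $O(r^{n+2})$ have norm $O(r^{n+2})$. So the finite order function $F(\omega_{+})$ is smooth up to $M$, with a universal constant boundary value $c$. Modulo $O(r^{n+2})$, it is locally determined by the CR structure. By \eqref{eq:indicial},
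\[
\widetilde{F}=\prod_{m=1}^{n}\Bigl(1-\frac{\Box_{+}}{m(N-m)}\Bigr)(F-c)=O(r^{N}).
\]
Near $M$, the form $(F-\widetilde{F})\omega_{+}^{N}$ has a primitive of finite order, so its logarithmic part vanishes. Since $\omega_{+}^{N}=Nr^{-N-1}(1+O(r))\,d\rho\wedge d^{c}\rho\wedge(dd^{c}\rho)^{n}$, the required equality holds with
\[
\cC=-N\,(r^{-N}\widetilde{F})|_{M}.
\]
This is multiplied by $e^{-N\Upsilon}$ when $\theta$ is multiplied by $e^{\Upsilon}$. At the center of Moser normal coordinates, it is a polynomial in a finite jet of $\rho$, and hence in the normal form coefficients. Thus it is a local CR invariant.

Scalars of weight at most two are spanned by $1$, $\Scal$, $\Box_{+}\Scal$, $\Scal^{2}$, $|\Ric|^{2}$ and $|R|^{2}$. By \eqref{eq:Einstein}, $F\omega_{+}^{N}$ is then a combination of $\omega_{+}^{N}$ and $c_{2}(\omega_{+})\wedge\omega_{+}^{N-2}$, modulo integrable forms. The second occurs only in weight two, where $N\geq3$ by assumption. Both forms thus contain the exact factor $\omega_{+}$, and Lemma~\ref{lem:Stokes} applies.
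\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CR}]
The required extension of $\rho$ exists by Section~\ref{ss:positive}, and the higher cohomology vanishes. Proposition~\ref{prop:local} turns the last sum of \eqref{eq:RR} into that of \eqref{eq:CR}.

Take $g=\omega_{+}$, with curvature form $\Psi$, and put $x=\omega_{+}/2\pi$. Let
\[
W_{a}{}^{b}=\Psi_{a}{}^{b}+(g_{c\bar d}\,\delta_{a}{}^{b}+g_{a\bar d}\,\delta_{c}{}^{b})\,dz^{c}\wedge d\bar z^{d}.
\]
Then $\Phi(W)=\Phi(\Theta)$ for every invariant polynomial $\Phi$~\cite{BE90,Mar21}. We have
\[
\frac{\ii}{2\pi}\Psi+x=\frac{\ii}{2\pi}W+Z,\qquad Z_{a}{}^{b}=-\frac{\ii}{2\pi}g_{a\bar d}\,dz^{b}\wedge d\bar z^{d}.
\]
The K\"ahler symmetries give $WZ=ZW=0$. Also $Z^{2}=xZ$ and $\tr Z=-x$. Therefore
\begin{equation}\label{eq:ch}
\ch(\Psi)+1=e^{-x}(\ch(\Theta)+1),
\end{equation}
and the top degree part of $\Td(T^{*},g)e^{\alpha x}$ is $\sum x^{N-m}\wedge\Phi^{\alpha}_{m}(\Theta)$. For $\Phi$ of degree $m\leq n$, Lemma~\ref{lem:Stokes} with $\eta=d^{c}u\wedge\omega_{+}^{n-m}\wedge\Phi(\Theta)$ gives
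\begin{equation}\label{eq:fpI}
\fp\int\omega_{+}^{N-m}\wedge\Phi(\Theta)=-\sI_{\Phi}.
\end{equation}
Together with \eqref{eq:Takeuchi}, this proves \eqref{eq:CR}.

The boundary integrals in \eqref{eq:CR} are independent of $\theta$. By \eqref{eq:ch}, $\Phi_{n+1}(\Theta)$ is a polynomial in $\omega_{+}$ and the Chern forms of $g$. When $\rho$ is replaced by $e^{\Upsilon}\rho$, its integral therefore changes by $\int_{r=\varepsilon}d^{c}\Upsilon\wedge\Xi$, where $\Xi$ is such a polynomial of bidegree $(n,n)$. The form $d^{c}\Upsilon$ is closed near $M$. The form $\Xi$ is exact near $M$: for $n\geq2$ because $H^{2n}(\Omega;\C)=0$, and for $n=1$ by \eqref{eq:Einstein}. Hence the change is zero.
\end{proof}

\section{$n\leq2$ case}\label{sec:low}

\begin{proof}[Proof of Corollary~\ref{cor:low}]
On a domain in $\C^{n+1}$, we have $c_{1}(\Theta)=dd^{c}f$ for a global function $f=O(\rho^{n+2})$. So multiples of $c_{1}$ do not contribute to \eqref{eq:CR}. Modulo $c_{1}$ and terms of degree at least four, the generating function of the $\Phi^{\alpha}_{m}$ is $e^{\alpha x}\td(x)^{n+2}(1+c_{2}/12)$. Its part of degree $n+1$ is
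\[
\binom{\alpha+2}{2}x^{2}+\frac{c_{2}}{12}\quad(n=1),\qquad
\binom{\alpha+3}{3}x^{3}+\frac{\alpha+2}{12}\,x\,c_{2}\quad(n=2).
\]
Now use \eqref{eq:fpI} and $\ovQ=(-1)^{n}2(n!)^{2}\sI_{1}$. For $n=1$, we also use the renormalized Gauss--Bonnet formula~\cite{BE90,CY13,Hir14}
\begin{equation}\label{eq:GB}
\int_{\Omega}c_{2}(\Theta)=\chi(\Omega)-\frac{\ovQ}{8\pi^{2}}.
\end{equation}
This gives both formulas.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ineq}]
Let $\rho$ be the Fefferman defining function for the standard coordinates, and put $\omega_{U}=-dd^{c}\log U$. Graham~\cite{Gra87} showed that $K=2\pi^{-2}r^{-3}+O(\log r)$. By Lee and Melrose~\cite{LM82}, $\log(U/r)$ and all its covariant derivatives are $O(r^{3}\log r)$. So the integral in the corollary converges absolutely.

The hypersurface $\{r=\varepsilon\}$ has area $O(\varepsilon^{-2})$ for $\omega_{+}$. By transgression and the Stokes theorem, $\fp\int\omega_{+}^{2}$ and $\int c_{2}(W)$ do not change if $\omega_{+}$ is replaced by $\omega_{U}$. Since $(\omega_{U}/2\pi)^{2}=2\pi^{-2}U^{-3}dV$, the preceding proof with $\alpha=0$ gives
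\[
\int_{\Omega}\Bigl(K-\frac{2}{\pi^{2}U^{3}}\Bigr)dV=\frac{1}{12}\int_{\Omega}c_{2}(W_{U}),
\]
and \eqref{eq:GB} evaluates the right hand side.

As $\omega_{U}$ is Einstein, $W_{U}$ is its Bochner tensor, and $c_{2}(W_{U})$ is a positive multiple of $|W_{U}|^{2}\omega_{U}^{2}$. The integral vanishes exactly when the complete metric $\omega_{U}$ has constant negative holomorphic sectional curvature. By uniqueness of complete K\"ahler--Einstein metrics, this means that $\Omega$ is covered by the ball.
\end{proof}

\section{$n=4$ case on a Reinhardt domain}\label{sec:example}

On $(\C^{*})^{5}$, put $z_{i}=\log w_{i}$, $x_{i}=z_{i}+\bar z_{i}$ and $R=|x|$. Then $\Omega=\{R<1\}$ is a bounded strictly pseudoconvex domain in $\C^{5}$.

\begin{proposition}
For this domain, $\int_{M}\cC_{5}\,\theta\wedge(d\theta)^{4}=64\pi^{2}/625$.
\end{proposition}

\begin{proof}
We compute the two finite parts in \eqref{eq:RR} for $\alpha=0$. Use the pseudo-Einstein form given by $dz=dz_{1}\wedge\dots\wedge dz_{5}$, and take $u=u(R)$ strictly convex in $x$. Put $p=u'(R)$ and $R=1-5t$. The Monge--Amp\`ere equation $p'(p/R)^{4}=e^{6u}(1+O(t^{6}))$ gives
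\begin{equation}\label{eq:p}
5tp=1-2t-7t^{2}-25t^{3}-\tfrac{349}{5}t^{4}+125t^{5}+O(t^{6}).
\end{equation}
Since $dr/r=5p\,dt$, the constant term in $r$ of a Laurent polynomial $f(t)$ is the residue of $5pf\,dt$ at $t=0$. Set $C=24\operatorname{vol}(S^{4})/5^{5}=64\pi^{2}/5^{5}$.

The forms $w^{\xi}dz$, $\xi\in\mathbb{Z}^{5}$, are an orthogonal basis of $\cA^{2}_{0}$. Up to an exponentially small relative error, $\int_{|x|<R}e^{\xi\cdot x}dx$ is a constant times $|\xi|^{-5}e^{R|\xi|}(R^{2}|\xi|^{2}-3R|\xi|+3)$. Hence
\[
\int_{|x|<R}B_{0}=\sum_{\xi}e^{-5t|\xi|}\,\frac{R^{2}|\xi|^{2}-3R|\xi|+3}{|\xi|^{2}-3|\xi|+3}+o(1).
\]
By Poisson summation, the sum differs from the integral over $\mathbb{R}^{5}$ by $o(1)$. Expanding the fraction in $1/|\xi|$, we get
\[
C\bigl(t^{-5}-10t^{-4}+\tfrac{25}{4}t^{-3}+\tfrac{125}{2}t^{-2}+\tfrac{625}{2}t^{-1}+\tfrac{9375}{4}\bigr)+o(1).
\]
By \eqref{eq:p}, $\rdim\cA^{2}_{0}=1948\,C$.

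For the Todd form, put $\vartheta=\partial R/2\pi\ii$, $\kappa=\delb\vartheta$, and
\[
\lambda=\frac{p'}{p}-\frac{1}{R},\qquad \mu=\frac{p\lambda'}{p'},\qquad \nu=\frac{p\lambda^{2}}{p'}.
\]
With $y_{i}=\partial u/\partial x_{i}$, the metric is $u_{ij}=(p/R)\delta_{ij}+(\lambda/p)y_{i}y_{j}$. The normalized curvature of $T^{*}$ is $\delb\Gamma$, where $\Gamma_{ik}=\sum_{j}(\partial u_{ij}/\partial y_{k})\,dz_{j}/2\pi\ii$. Modulo $\partial R$ and $\delb R$, it is block diagonal. Its radial entry is $\mu\kappa$, and its tangential block is
\[
\lambda\kappa+\lambda A+(\lambda-\nu)A^{\mathsf{T}},\qquad A_{ik}=\delb(x_{i}/R)\wedge dz_{k}/2\pi\ii.
\]
Here $A^{2}=-\kappa A$, $AA^{\mathsf{T}}=A^{\mathsf{T}}A=0$ and $\tr A=\kappa$. For $m\leq4$, a closed $(m,m)$-form invariant under the torus and $O(5)$ has the form $\delb(f(R)\,\vartheta\wedge\kappa^{m-1})$. So
\[
\tr(\delb\Gamma)^{m}=\delb(s_{m}\,\vartheta\wedge\kappa^{m-1}),\qquad s_{m}=6\lambda^{m}+\mu^{m}-\nu^{m}.
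\]
The top Todd form is therefore $\delb(f\,\vartheta\wedge\kappa^{4})$, where
\[
f=\frac{s_{1}^{5}}{3840}-\frac{s_{1}^{3}s_{2}}{1152}+\frac{s_{1}s_{2}^{2}}{2304}+\frac{s_{1}s_{4}}{5760}.
\]
We have $f(0)=0$, and $\vartheta\wedge\kappa^{4}$ has integral $24\operatorname{vol}(S^{4})$ on each level set of $R$. Substituting \eqref{eq:p}, we find that $\int_{|x|<R}\Td(T^{*},\omega_{+})$ equals
\[
C\bigl(t^{-5}-10t^{-4}+\tfrac{19}{2}t^{-3}+\tfrac{391}{8}t^{-2}+203\,t^{-1}+\tfrac{16845}{8}\bigr)+o(1).
\]
Its finite part is $1943\,C$. The boundary term is the difference $5C=64\pi^{2}/625$.
\end{proof}

\end{document}
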